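\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that a positive proportion of cubic fields are non-monogenic for global reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alp\"oge, Bhargava, and Shnidman proved that a positive proportion of cubic fields of each signature fail to be monogenic, although nothing obstructs this locally. We give a short proof of their theorem, in which Artin reciprocity, applied to the different, takes the place of elliptic curves, Selmer groups, and the circle method. Along the way, we show that certain Galois fields of degree $54$ always contain a non-monogenic cubic field.
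\end{abstract}

\maketitle

\section{Introduction}

The different of a number field $K$ is easiest to compute when $K$ is \emph{monogenic}, that is, when $\OO_K=\Z[\theta]$ for some $\theta$: it is then generated by $P'(\theta)$, where $P$ is the minimal polynomial of $\theta$. Read in the other direction, this familiar formula is a necessary condition for monogenicity. Our aim is to show that, for cubic fields, it is a surprisingly useful one.

Let $K$ be a cubic field with integral basis $1,\omega_1,\omega_2$. The index of $\Z[x\omega_1+y\omega_2]$ in $\OO_K$ is the absolute value of an integral binary cubic form $f_K(x,y)$, the \emph{index form}. As $f_K$ has odd degree, $K$ is monogenic exactly when $f_K(x,y)=1$ is soluble in $\Z$. Following \cite{ABS}, we say that $K$ has \emph{no local obstruction to being monogenic} if this equation is soluble in $\Z_p$ for every prime $p$. We give a new proof of the main theorem of that paper.

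\begin{theorem}[Alp\"oge--Bhargava--Shnidman]\label{main}
Order the isomorphism classes of totally real (resp.\ complex) cubic fields by absolute discriminant. Those that have no local obstruction to being monogenic, but are nevertheless not monogenic, have positive lower density.
\end{theorem}

The only earlier proof known to us is the original one. There, monogenic fields of discriminant $D$ yield rational points on the curve $y^2=4x^3+D$, and descent by a $3$-isogeny shows that many such fields would force a large rank. This is played against Alp\"oge's theorem \cite{Alpoge} on the average size of the $2$-Selmer groups of these curves, which rests on counting orbits of binary quartic forms on a quadric by the circle method.

We need no statistical information about ranks, nor about the solutions of any Diophantine equation. Non-monogenicity comes instead from the following algebraic statement, which concerns one quadratic field at a time and is indifferent to its signature.

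\begin{theorem}\label{thirteen}
Let $F$ be a quadratic field of discriminant $d$, and let $n$ be an even squarefree positive integer whose prime factors are congruent to $2\pmod 3$ and inert in $F$. Let $m_1,m_2,m_3$ be pairwise coprime odd divisors of $n$, and let $K_i$ be a cubic field of discriminant $d(2m_i)^2$ for $i=1,2,3$. If the Galois closure of $K_1K_2K_3$ has degree $54$, then it contains a non-monogenic cubic field, of discriminant $dm^2$ for some $m\mid n$.
\end{theorem}

Theorem~\ref{thirteen} uses only class field theory. To deduce Theorem~\ref{main}, we add the Davenport--Heilbronn theorem \cite{DH} and its version with local conditions due to Bhargava and Varma \cite{BV}; the proof in \cite{ABS} draws on these sources too. Since our argument is about integral solutions, it does not recover the further results of \cite{ABS} on rational points and Tate--Shafarevich groups. We also make no attempt to obtain a good constant.

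\subsection*{Methods}
We compare two cubic fields, of discriminants $4dm^2$ and $dm^2$. A central extension of their joint Galois group provides each of them with a cubic character $\psi$. On the first field $\psi$ is unramified, so it vanishes on the different if the field is monogenic. On the second, its conductor is a prime with residue field $\F_4$. If this field is monogenic, then $P'(\theta)$ reduces to a generator of $\F_4^\times$, and so $\psi$ does \emph{not} vanish on the different. But each odd prime contributes the same amount to the two values. Hence, if both fields are monogenic, the contribution of the prime $2$ is nonzero.

In the setting of Theorem~\ref{thirteen}, cubic fields are indexed by nonzero vectors in $\F_3^3$, and the contribution of $2$ for the pair $a,b$ is $\det(a,b,z)$ for a fixed vector $z$. We finish by choosing a pair for which this determinant vanishes.

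Several ingredients are borrowed. From \cite{ABS} we take the idea of working with discriminants $dm^2$, where $m$ is built from fixed primes $p\equiv2\pmod3$, and of producing the fields by means of \cite{BV}. Lemma~\ref{local} is a special case of the local analysis in \cite{AB,ABS}. The central extension is built by the classical method of Scholz and Reichardt \cite[\S2.1]{Serre}, and its Frobenius elements are cubic analogues of R\'edei's triple symbols \cite{Redei}. The closest use of such symbols known to us is that of Koymans and Smith \cite{KS}, who compare Cassels--Tate pairings across cubic twists; see also \cite[\S6]{WZ}. What we add is the comparison of differents at the prime $2$, which makes it unnecessary to know how the symbols are distributed.

\smallskip
In \S\ref{sec:fields}, we find fields as in Theorem~\ref{thirteen} for a positive proportion of $d$, and check that local obstructions do not arise. In \S\ref{sec:reciprocity}, we carry out the reciprocity argument and prove both theorems.

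\section{Cubic fields with a common quadratic resolvent and no local obstruction}\label{sec:fields}

Throughout, $F$, $d$, and $n$ are as in the first sentence of Theorem~\ref{thirteen}. We write $G=\Gal(\overline\Q/\Q)$ and $G_K=\Gal(\overline\Q/K)$, and we let $\chi\colon G\to\{\pm1\}$ be the character with kernel $G_F$.

\subsection{Cubic fields and ring class characters}\label{sec:hasse}
We recall the classical dictionary between the two; see \cite{Hasse} or \cite[\S5]{BV}. For $m\mid n$, put
\[
\OO_m=\Z+m\OO_F,\qquad V_m=\operatorname{Hom}(\Cl(\OO_m),\F_3).
\]
The Artin map lets us view each $\alpha\in V_n$ as a homomorphism $G_F\to\F_3$. Its \emph{conductor} $c(\alpha)\mid n$ is the product of the primes at which it ramifies, and $V_m=\{\alpha\in V_n: c(\alpha)\mid m\}$.

A nonzero $\alpha\in V_n$ cuts out an $S_3$-extension of $\Q$. Fix $g_0\in G\setminus G_F$, and extend every $\alpha\in V_n$ to $G$ by setting $\alpha(hg_0)=\alpha(h)$ for $h\in G_F$. Then, for all $g,h\in G$,
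\begin{equation}\label{cocycle}
\alpha(gh)=\alpha(g)+\chi(g)\alpha(h),\qquad
\alpha(hgh^{-1})=\chi(h)\alpha(g)+(1-\chi(g))\alpha(h).
\end{equation}
For $\alpha\ne0$, the set $\{g\in G:\alpha(g)=0\}$ is a subgroup of index $3$. Let $K_\alpha$ be its fixed field.

\begin{theorem}[Hasse \cite{Hasse}]\label{hasse}
For $m\mid n$, the cubic fields of discriminant $dm^2$ are, up to isomorphism, the fields $K_\alpha$ with $0\neq\alpha\in V_n$ and $c(\alpha)=m$. In such a field, the primes dividing $m$ factor as $\p^3$, and those dividing $d$ factor as $\p^2\p'$.
\end{theorem}

In particular, every ramified prime ideal of $K_\alpha$ has degree $1$. If $c(\alpha)$ is odd, then the Frobenius at $2$ is a transposition, because $2$ is inert in $F$; thus $2=\q\q'$ in $K_\alpha$, where $\q$ has residue field $\F_4$ and $\q'$ has residue field $\F_2$.

\subsection{A family of discriminants with no local obstruction}\label{sec:family}
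For the rest of \S\ref{sec:fields}, we take
\[
n_1=5\cdot11\cdot17,\qquad n_2=23\cdot29\cdot41,\qquad n_3=47\cdot53\cdot59,\qquad n=2n_1n_2n_3.
\]
Let $\Sigma^\pm$ be the set of fundamental discriminants $d$ with $\pm d>0$ and $21\mid d$ such that every prime factor of $n$ is inert in $\Q(\sqrt d)$. Both sets have positive density in $\Z$.

\begin{lemma}\label{local}
If $d\in\Sigma^\pm$ and $m\mid n$, then a cubic field $K$ of discriminant $dm^2$ has no local obstruction to being monogenic.
\end{lemma}

\begin{proof}
Recall that $f_K$ has discriminant $\Disc(K)$, and that it factors modulo $p$ in the same way that $p$ factors in $K$ \cite{DH}.

If $p\mid d$, then $f_K\equiv\ell_1^2\ell_2\pmod p$ for independent linear forms $\ell_1,\ell_2$. The point $\ell_1=\ell_2=1$ is a smooth point of $f_K=1$, and it lifts by Hensel's lemma. This covers $p=3$ and $p=7$.

If $p\equiv2\pmod3$, then all units of $\Z_p$ are cubes, so it is enough that $f_K$ not vanish on the whole of $\mathbb P^1(\F_p)$. This is clear for $p\geq5$. For $p=2$, the form has just one root, by \S\ref{sec:hasse}.

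Any other prime satisfies $p\geq13$ and $p\nmid\Disc(K)$. By Hasse's bound, the smooth plane cubic $t^3=f_K(x,y)$ has at least $(\sqrt p-1)^2>3$ points over $\F_p$, so it has one with $t\neq0$. Hence $f_K$ takes a value in $1+p\Z_p$, and such a value is the cube of a unit.
\end{proof}

\subsection{Construction of three independent characters ramified at $2$}
We use the following form of the Davenport--Heilbronn theorem. For a quadratic order $\OO$, let $\mathcal I(\OO)$ denote its group of invertible fractional ideals.

\begin{theorem}[{Bhargava--Varma \cite[Thm.~8]{BV}}]\label{bv}
Let $\OO$ run, by absolute discriminant, over a nonempty family of quadratic orders of fixed unit rank $r\in\{0,1\}$, defined by conditions on the isomorphism class of $\OO\otimes\Z_p$ at finitely many $p$ and by maximality at all other $p$. Then the mean value of $\#\Cl(\OO)[3]-3^{-r}\,\#\mathcal I(\OO)[3]$ is $1$.
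\end{theorem}

\begin{proposition}\label{supply}
For all $d$ in a subset of $\Sigma^\pm$ of relative lower density at least $5/6$, there are linearly independent $u_1,u_2,u_3\in V_n$ with $c(u_i)=2m_i$ and $m_i\mid n_i$.
\end{proposition}

\begin{proof}
Let $m\mid n$ have $k$ prime factors. The torsion subgroup of $\mathcal I(\OO_m)$ is the kernel of $\mathcal I(\OO_m)\to\mathcal I(\OO_F)$, namely
\[
(\OO_F/m)^\times/(\Z/m)^\times\simeq\prod_{p\mid m}\Z/(p+1),
\]
and its quotient by the image of $\OO_F^\times/\{\pm1\}\simeq\Z^r$ embeds in $\Cl(\OO_m)$ \cite[Ch.~I, \S12]{Neukirch}. The displayed group has $3$-rank $k$. Therefore $\#V_m\geq3^{k-r}$ for every $d\in\Sigma^\pm$, while the mean value of $\#V_m-3^{k-r}$ is $1$ by Theorem~\ref{bv}.

For $m=n_i$ this difference is either $0$ or at least $2\cdot3^{3-r}\geq18$. So, outside a set of relative upper density at most $3/18$, we have
\[
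\dim V_{n_i}=3-r\qquad\text{and}\qquad\dim V_{2n_i}\geq4-r\geq3\qquad(i=1,2,3).
\]
A vector space is never the union of two proper subspaces. We may thus choose $u_i\in V_{2n_i}$ in turn, outside both $V_{n_i}$ and the span of the earlier choices.
\end{proof}

\section{Reciprocity prevents these cubic fields from all being monogenic}\label{sec:reciprocity}

We return to general $d$ and $n$. Let $u_1,u_2,u_3\in V_n$, and put $u=(u_1,u_2,u_3)\colon G\to\F_3^3$. Then $u$ satisfies \eqref{cocycle}, and $u(G)=u(G_F)$. We use the usual dot and cross products on $\F_3^3$.

\subsection{A central extension and its Frobenius elements}

\begin{lemma}\label{decomp}
Let $D\subset G$ be a decomposition group at a prime $p$, with inertia subgroup $I$.
\begin{enumerate}
\item[$(a)$] If $p$ does not split in $F$, then $u(D\cap G_F)=u(I\cap G_F)$.
\item[$(b)$] The group $u(D\cap G_F)$ is cyclic. After $D$ is replaced by a suitable conjugate, we have $u(D)=u(D\cap G_F)$.
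\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\sigma\in D\setminus G_F$ and $g\in D\cap G_F$. As $D/I$ is abelian, $\sigma g\sigma^{-1}g^{-1}$ lies in $I\cap G_F$. By \eqref{cocycle}, its image under $u$ is $-2u(g)=u(g)$.

(b) If $p\nmid n$, then $u$ is an unramified homomorphism on $D\cap G_F$. If $p\mid n$, then $p\neq3$, and by (a) the image is a quotient of tame inertia. In both cases the image is cyclic. If $D\not\subset G_F$, take $\sigma\in D\setminus G_F$ and $h\in G_F$ with $u(h)=u(\sigma)$. Then $u(h\sigma h^{-1})=u(\sigma)+2u(h)=0$. After conjugating we thus have $u(\sigma)=0$, and so $u(g\sigma)=u(g)$ for all $g\in D\cap G_F$.
\end{proof}

For each $p$, fix a decomposition group $D_p$ with $u(D_p)$ cyclic, and let $I_p$ be its inertia subgroup.

\begin{lemma}\label{gamma}
There is a continuous map $\gamma\colon G\to\F_3^3$ such that
\begin{equation}\label{gammalaw}
\gamma(gh)=\gamma(g)+\gamma(h)+\chi(g)\,u(g)\times u(h)\qquad(g,h\in G),
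\end{equation}
and whose restriction to each $D_p$ is a homomorphism vanishing on $I_p$.
\end{lemma}

\begin{proof}
By \eqref{cocycle}, the map $(g,h)\mapsto\chi(g)\,u(g)\times u(h)$ is a $2$-cocycle for the trivial action of $G$ on $\F_3^3$. It vanishes identically on each $D_p\times D_p$, because $u(D_p)$ lies in a line. Now the map
\[
H^2(G,\F_3)\to\prod_pH^2(D_p,\F_3)
\]
is injective \cite[\S2.1]{Serre}: restriction to the quadratic field $\Q(\sqrt{-3})$ loses nothing, and there this is the Hasse principle for the $3$-torsion of the Brauer group. So our cocycle is a coboundary, which gives a continuous solution $\gamma$ of \eqref{gammalaw}.

This $\gamma$ is a homomorphism on each $D_p$. It vanishes on an open normal subgroup of $G$, hence on $I_p$ for almost all $p$. By class field theory for $\Q$ and $\Q_p$, the group $G^{\rm ab}\simeq\prod_p\Z_p^\times$ is the direct product of the inertia subgroups of the $D_p^{\rm ab}$. Some continuous homomorphism $G\to\F_3^3$ therefore agrees with $\gamma$ on every $I_p$, and we subtract it from $\gamma$.
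\end{proof}

Fix such a $\gamma$, and let $z_p\in\F_3^3$ be its value on the Frobenius elements of $D_p$.

\subsection{Comparison of the differents of two monogenic cubic fields}
We use Artin reciprocity in the following form. Let $K$ be a number field, and let $\psi\colon G_K\to\F_3$ be a continuous homomorphism. Its conductor $\ff$ is an ideal divisible by exactly the primes at which $\psi$ ramifies; real places play no role, as $3$ is odd. Extend $\psi(\p):=\psi(\operatorname{Frob}_\p)$ additively to all ideals prime to $\ff$. Then $\delta\mapsto\psi(\delta\OO_K)$ defines a primitive character of $(\OO_K/\ff)^\times$.

\begin{proposition}\label{key}
Let $a,b\in\F_3^3$ be such that $\alpha=a\cdot u$ and $\beta=b\cdot u$ are nonzero, with conductors $2m$ and $m$ respectively. If $K_\alpha$ and $K_\beta$ are both monogenic, then $\det(a,b,z_2)\neq0$.
\end{proposition}

\begin{proof}
Note that $m$ is odd. Put $\psi=(a\times b)\cdot\gamma$ and $s_p=(a\times b)\cdot z_p=\det(a,b,z_p)$. By \eqref{gammalaw},
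\begin{equation}\label{psilaw}
\psi(gh)=\psi(g)+\psi(h)+\chi(g)\bigl(\alpha(g)\beta(h)-\alpha(h)\beta(g)\bigr).
\end{equation}
So $\psi$ restricts to a homomorphism on $G_K$, both for $K=K_\alpha$ and for $K=K_\beta$. Applying \eqref{psilaw} to the two sides of $(hgh^{-1})h=hg$, and using \eqref{cocycle}, we find that
\begin{equation}\label{conj}
\psi(hgh^{-1})=\psi(g)+\chi(h)\bigl(1+\chi(g)\bigr)\bigl(\alpha(h)\beta(g)-\alpha(g)\beta(h)\bigr).
\end{equation}
Call $g$ \emph{good} if $\chi(g)=-1$ or $\alpha(g)=\beta(g)=0$. By \eqref{conj}, $\psi$ is constant on the conjugacy class of a good element. Conjugating into $D_p$, we see that $\psi(g)=0$ for every good inertia element $g$ at $p$, and that $\psi(g)=s_p$ for every good Frobenius element $g$ at $p$.

Let $K$ be $K_\alpha$ or $K_\beta$. If $p\nmid2dm$, then $\chi$, $\alpha$, and $\beta$ are trivial on all inertia groups at $p$, so $\psi|_{G_K}$ is unramified above $p$. Next let $p\mid2dm$, excluding the case $(K,p)=(K_\beta,2)$, and let $D$ be any decomposition group at $p$. By Lemma~\ref{decomp}, on the group $D\cap G_F$:
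\begin{itemize}
\item if $p\mid d$, then $\alpha$ and $\beta$ both vanish;
\item if $p\mid m$, then $\alpha$ and $\beta$ are nonzero and have the same kernel;
\item if $p=2$, so that $K=K_\alpha$, then $\beta$ vanishes.
\end{itemize}
In each case, every element of $D\cap G_K$ is good. Hence $\psi|_{G_K}$ is unramified above $p$, and $\psi(\p)=s_p$ for every prime $\p\mid p$ of $K$ of degree $1$.

The different of $K$ is a product of primes of degree $1$, and its norm is $|\Disc(K)|$. The differents $\dd_\alpha$ and $\dd_\beta$ of our two fields therefore satisfy
\begin{equation}\label{compare}
\psi(\dd_\alpha)=\sum_pv_p(4dm^2)\,s_p=2s_2+\sum_pv_p(dm^2)\,s_p=2s_2+\psi(\dd_\beta).
\end{equation}
The excluded case does not enter here, since $dm^2$ is odd.

Over $K_\alpha$, the character $\psi$ is unramified everywhere, and $\dd_\alpha$ is principal because $K_\alpha$ is monogenic. Thus $\psi(\dd_\alpha)=0$.

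Over $K_\beta$, the character $\psi$ does ramify above $2$. Indeed, take $\tau\in I_2$ with $\alpha(\tau)\neq0$, and $h\in G_F$ with $\beta(h)\neq0$. Since $\chi$ and $\beta$ are trivial on all inertia groups at $2$, the inertia element $h\tau h^{-1}$ lies in $G_{K_\beta}$, and \eqref{conj} gives
\[
\psi(h\tau h^{-1})=-2\alpha(\tau)\beta(h)\neq0.
\]
Recall that $2=\q\q'$ in $K_\beta$, with residue fields $\F_4$ and $\F_2$. Modulo any power of $2$, the units congruent to $1$ modulo $\q$ form a $2$-group. So the conductor of $\psi$ is exactly $\q$, and $\delta\mapsto\psi(\delta\OO_{K_\beta})$ induces an isomorphism $\F_4^\times\to\F_3$.

Finally, write $\OO_{K_\beta}=\Z[\theta]$, and let $P$ be the minimal polynomial of $\theta$. By Dedekind's factorization theorem, $P(T)\equiv(T-e)(T^2+T+1)\pmod2$ for some $e\in\{0,1\}$, and $\q=(2,\theta^2+\theta+1)$. Hence
\[
P'(\theta)\equiv(\theta-e)(2\theta+1)\equiv\theta-e\not\equiv0,1\pmod\q.
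\]
As $P'(\theta)$ generates $\dd_\beta$, we get $\psi(\dd_\beta)\neq0$. By \eqref{compare}, $s_2\neq0$.
\end{proof}

\begin{remark}
The proof shows that the prime above $2$ in $K_\alpha$ is not principal. For example, $T^3+4T-6$ and $T^3-T^2+3T+2$ define maximal orders of discriminants $-4\cdot307$ and $-307$. Taking $u=(\alpha,\beta,0)$, we see that the first has no element of norm $2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thirteen}}
By Theorem~\ref{hasse}, we have $K_i\simeq K_{u_i}$ for some $u_i\in V_n$ of conductor $2m_i$. The hypothesis on the degree says that the $u_i$ are linearly independent. The cyclic group $u(I_2)$ is generated by a vector with no zero coordinate. Before choosing $\gamma$, we change the signs of the $u_i$ so that this vector is $(1,1,1)$.

For $a=(a_1,a_2,a_3)\in\F_3^3$, the conductor of $a\cdot u$ is then even exactly when $a_1+a_2+a_3\neq0$. Its odd part is $\prod_{a_i\neq0}m_i$, because the $m_i$ are pairwise coprime. Consequently, $c(a\cdot u)=2\,c(b\cdot u)$ for each of the pairs
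\[
a=(1,1,0),\quad b=(1,-1,0)\qquad\text{and}\qquad a=(-1,1,1),\quad b=(1,1,1),
\]
and for all pairs obtained from these by permuting the coordinates.

The first pair spans the vectors whose last coordinate is zero, and the second spans those whose last two coordinates agree. Every vector in $\F_3^3$ has either a zero coordinate or two equal coordinates. So $z_2$ lies in the span of one of our pairs, and for this pair $\det(a,b,z_2)=0$. By Proposition~\ref{key}, one of the fields $K_{a\cdot u}$ and $K_{b\cdot u}$ is not monogenic. Both lie in the Galois closure of $K_1K_2K_3$, and both have discriminants of the required form. \qed

\subsection{Proof of Theorem~\ref{main}}
Fix a sign, and take $n$ and $\Sigma^\pm$ as in \S\ref{sec:family}. For large $X$, Proposition~\ref{supply} applies to $\gg X$ discriminants $d\in\Sigma^\pm$ with $|d|\leq X/n^2$. For each of them, Theorem~\ref{thirteen}, applied to the fields $K_{u_i}$, gives a non-monogenic cubic field $K$ of discriminant $dm^2$ with $m\mid n$. By Lemma~\ref{local}, this field has no local obstruction to being monogenic.

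The discriminant of $K$ has the chosen sign and absolute value at most $X$, and it determines $d$. We have therefore found $\gg X$ pairwise non-isomorphic fields of the required kind. Since there are only $O(X)$ cubic fields of absolute discriminant at most $X$ \cite{DH}, the theorem follows for both signatures. \qed

\end{document}
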